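\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Banach globalizations of locally analytic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An admissible locally analytic representation of a $p$-adic reductive group $G$ is \emph{very strongly admissible} if it embeds into an admissible Banach representation. This is the standing hypothesis in the adjunction theorems of Emerton and Breuil. We show that it is equivalent to strong admissibility only when $G$ is compact. We prove that it nevertheless holds, for every $G$, for all smooth representations of finite length and all Orlik--Strauch representations. When $G$ has semisimple rank one, for instance when $G=\GL_2(L)$, we prove that it holds for every successive extension of Orlik--Strauch representations.
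\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and notation}

Let $L$ and $E$ be finite extensions of $\Qp$, and let $G$ be the group of $L$-points of a connected reductive group. The $p$-adic Langlands program works with two kinds of representations of $G$ over $E$: admissible Banach representations \cite{STa} and admissible locally analytic representations \cite{STc}. Schneider and Teitelbaum proved that the locally $\Qp$-analytic vectors $\Pi^{\an}$ of an admissible Banach representation $\Pi$ form a \emph{strongly admissible} representation \cite[Theorem 7.1]{STc}. This means that the dual of $\Pi^{\an}$ is finitely generated over the distribution algebra of a compact open subgroup. The globalization problem goes in the other direction: which locally analytic representations occur inside some $\Pi^{\an}$? Following Emerton \cite[Definition 0.12]{EmJ}, we call an admissible locally analytic representation \emph{very strongly admissible} if it has a continuous $G$-equivariant injection into an admissible Banach representation. The Banach representation is not required to be unitary.

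The condition is a hypothesis of Emerton's adjunction formula \cite[Theorem 0.13]{EmJ} and of Breuil's \cite[Th\'eor\`eme 4.3]{BrII}. It is preserved by parabolic induction \cite[Proposition 2.1.2]{EmJ}, and otherwise it has been checked case by case. Ding needed it for the Steinberg representation \cite[proof of Proposition 2.23]{Di}. He \cite[Lemma 3.2]{He} proved it for the Steinberg representation of $\GL_n(L)$ attached to a Zelevinsky segment, by placing that representation in completed cohomology with the help of Sorensen's work \cite{So}. For $\GL_2(L)$, Pa\v{s}k\={u}nas \cite{Pa} constructed admissible unitary completions of some locally algebraic representations, whose Bernstein component can be prescribed but whose isomorphism class cannot. We know of no earlier answer to the following questions.
\begin{itemize}
\item[(a)] Is every strongly admissible representation very strongly admissible?
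\item[(b)] Are smooth representations of finite length, and Orlik--Strauch representations, very strongly admissible?
\item[(c)] Are extensions of such representations very strongly admissible?
\end{itemize}
We answer (a) and (b) for all $G$, and (c) when $G$ has semisimple rank one.

\subsection{Strong and very strong admissibility}

\begin{thm}\label{thmA}
Every strongly admissible representation of $G$ is very strongly admissible if and only if $G$ is compact. More precisely:
\begin{itemize}
\item[(1)] If $G$ is not compact, it has a smooth strongly admissible representation that embeds into no Banach representation.
\item[(2)] If the center of $G$ is not compact, then $G$ has a smooth strongly admissible representation that carries an invariant norm but embeds into no admissible Banach representation.
\end{itemize}
\end{thm}

\subsection{Smooth and Orlik--Strauch representations}

\begin{thm}\label{thmB}
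Let $P\subseteq G$ be a parabolic subgroup, $W$ a finite-dimensional locally analytic representation of $P$, and $\pi$ a smooth representation of finite length of the Levi quotient of $P$. Then $\Ind_P^G(W\otimes_E\pi)^{\an}$ and all its closed subrepresentations are very strongly admissible.
\end{thm}

The case $P=G$ covers all smooth representations of finite length. The Orlik--Strauch representations $\mathcal F_P^G(\mathcal M,\pi)$ of \cite{OS}, for which we always take $\pi$ of finite length, are by definition closed subrepresentations of such inductions. So they are covered too, as are their locally $\Qp$-analytic versions \cite[\S2]{BrI}.

\subsection{Extensions}

Suppose that the derived group of $G$ has relative rank one. Examples are $\GL_2(L)$, $\GL_2(D)$ for a division algebra $D$, and the unitary groups in three variables.

\begin{dfn}\label{basic}
A locally analytic representation of $G$ is \emph{basic} if it is of one of the following two types:
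\begin{itemize}
\item[(i)] $W\otimes_E\pi$, with $W$ finite-dimensional and $\pi$ smooth of finite length;
\item[(ii)] a closed subrepresentation of $\Ind_P^G(W)^{\an}$ that is stable under multiplication by locally constant functions on $G/P$, where $P$ is a proper parabolic subgroup and $W$ is finite-dimensional.
\end{itemize}
\end{dfn}

Every Orlik--Strauch representation of such a group is basic. For $P=G$ it is of type (i). For $P\neq G$ the Levi quotient is compact modulo its center, so $\pi$ is finite-dimensional. The representation is then cut out of an induction by linear differential equations, and so it is of type (ii). Our main result is the following.

\begin{thm}\label{thmC}
Assume that the derived group of $G$ has relative rank one. Let $V$ be an admissible locally analytic representation of $G$ that has a finite filtration by closed subrepresentations with basic graded pieces. Then $V$ is very strongly admissible.
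\end{thm}

The irreducible constituents of Orlik--Strauch representations of $\GL_2(L)$ are again Orlik--Strauch representations (\cite{OS}, \cite[\S2]{BrI}). Hence:

\begin{cor}
Let $V$ be an admissible locally $\Qp$-analytic representation of $\GL_2(L)$ of finite length, and assume that $E$ contains all embeddings of $L$. If each constituent of $V$ occurs in a principal series induced from a locally $\Qp$-algebraic character, then $V$ is a closed subrepresentation of $\Pi^{\an}$ for some admissible Banach representation $\Pi$.
\end{cor}

There is no condition on $p$, on the extension classes, or on the slopes of the inducing characters. For example, take an irreducible smooth principal series with arbitrary Hecke eigenvalues, and glue the two locally analytic principal series containing it along their common smooth part. The resulting amalgam lies in an admissible Banach representation.

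We outline the proof of Theorem \ref{thmC}. An embedding of $V$ into an admissible Banach representation exists exactly when the dual $V'$ has a \emph{model}: a dense $G$-stable submodule that is finitely generated over the Iwasawa algebra. We reduce to the case where $G=K_0*_IK_1$ is an amalgam of compact groups. Consider an extension
\[0\to V_1\to V\to V_2\to 0,\]
and models $N_1\subseteq V_1'$ and $N_2\subseteq V_2'$. We write $N_1$ as a quotient of a $G$-module $F$ that is free over the Iwasawa algebras of both $K_0$ and $K_1$. The map $F\to V_1'$ then has a $K_0$-linear lift and a $K_1$-linear lift to $V'$. Their difference gives a class in
\[\Hom_I(F,V_2')\big/\big(\Hom_{K_0}(F,V_2')+\Hom_{K_1}(F,V_2')\big).\]
The key step is that this space is finite-dimensional when $V_2$ is basic (Proposition \ref{finite}). Since $N_2$ is dense, the class is represented by a map $F\to N_2$. The two lifts can therefore be made to agree modulo $N_2$, and together with $N_2$ they span a model of $V'$.

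\subsection{Further comments}

The counterexamples of Theorem \ref{thmA} have infinite length. We do not decide whether every admissible representation of finite length is very strongly admissible, and we do not answer (c) in higher rank.

Three of the devices we use come from earlier work. Deducing very strong admissibility from the occurrence of a discrete series in a space of automorphic forms is the method of \cite[Lemma 3.2]{He}; we apply it to cuspidal representations, in the form provided by \cite{HKV}. Lemma \ref{free} is a variant of the amalgam construction of \cite{Pa}. The compactness used in Proposition \ref{finite} is of the same kind as that of the $U_p$-operator on overconvergent forms. Related finiteness results for locally analytic $\Ext$-groups are in \cite[\S4]{LSW}.

\subsection{General notation}

By restriction of scalars we may assume that $L=\Qp$, and we do so from now on. Nothing is lost: an admissible locally $L$-analytic representation is an admissible locally $\Qp$-analytic one, and $L$-analyticity is a system of linear differential equations.

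Locally analytic representations are always on $E$-vector spaces of compact type. Such a space $V$ is reflexive, and its strong dual $V'$ is a nuclear Fr\'echet space \cite[\S1]{STb}. Admissible smooth representations carry the finest locally convex topology. We write $\Ind_P^G(B)$ for the space of functions $f:G\to B$ with $f(gb)=b^{-1}f(g)$ for $b\in P$, on which $G$ acts by left translation. A superscript $0$, $\an$ or $\infty$ indicates continuous, locally analytic or smooth functions.

We write $Z$ for the group of points of the connected center, and $\widetilde G$ for the group of points of the simply connected cover of the derived group. The map $Z\times\widetilde G\to G$ has finite kernel and open image of finite index.

We use the following standard facts about smooth representations in characteristic zero \cite{Be,Vi}. Finite length is equivalent to being admissible and finitely generated, and it is preserved by Jacquet functors. Subrepresentations of finitely generated representations are finitely generated. The cuspidal part of a representation is a functorial direct summand. Cuspidal representations of a semisimple group are semisimple.

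\section{Embeddings into admissible Banach representations}

In Section \ref{prelim} we restate the problem in terms of modules over Iwasawa algebras. We prove Theorem \ref{thmB} in Section \ref{smooth} and Theorem \ref{thmA} in Section \ref{counter}.

\subsection{Preliminaries}\label{prelim}

For a compact $p$-adic Lie group $H$, put $\Lambda(H):=E\otimes_{\mathcal O_E}\mathcal O_E[[H]]$. By \cite{STa}, the functor $\Pi\mapsto\Pi'$ is an anti-equivalence between admissible Banach representations of $H$ and finitely generated $\Lambda(H)$-modules. In particular, $\Pi$ is admissible if and only if it has a closed $H$-embedding into $C^0(H,E)^r$ for some $r$.

If $V$ is a locally analytic representation of $H$, then $\Lambda(H)$ acts on $V'$ by continuous operators:
\begin{equation}\label{action}
(\lambda\mu)(v)=\int_H\mu(h^{-1}v)\,d\lambda(h).
\end{equation}
For an admissible Banach representation $\Pi$ of $H$, transposition gives
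\begin{equation}\label{transpose}
\Hom_H^{\mathrm{cont}}(V,\Pi)=\Hom_{\Lambda(H)}(\Pi',V').
\end{equation}
Indeed, both sides equal $V'$ when $\Pi=C^0(H,E)$, and the general case follows from a finite presentation of $\Pi'$.

\begin{dfn}
A locally analytic representation $V$ of $G$ is \emph{embeddable} if it has a continuous $G$-equivariant injection into an admissible Banach representation. A \emph{model} of $V'$ is a dense $G$-stable subspace that is a finitely generated $\Lambda(H)$-submodule for one, and hence every, compact open subgroup $H$.
\end{dfn}

Thus very strongly admissible means admissible and embeddable. If $V$ is admissible and $V\to\Pi$ is such an injection, then $V\to\Pi^{\an}$ is a closed embedding by \cite[\S6 and Theorem 7.1]{STc}, so $V$ is strongly admissible. Embeddability passes to closed subrepresentations and to finite direct sums.

\begin{lem}\label{model}
$V$ is embeddable if and only if $V'$ has a model.
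\end{lem}

\begin{proof}
By reflexivity and the Hahn--Banach theorem, a subspace of $V'$ is dense if and only if it separates the points of $V$. So if $V\to\Pi$ is an injection as in the definition, the image of $\Pi'$ in $V'$ is a model.

Conversely, let $N$ be a model, and let $\Pi$ be the admissible Banach representation of $H$ with $\Pi'=N$. An element $g\in G$ acts on $N$ semilinearly with respect to the conjugation isomorphism $\Lambda(H\cap g^{-1}Hg)\to\Lambda(gHg^{-1}\cap H)$. Since $N$ is finitely generated over both rings, $g$ induces a continuous automorphism of $\Pi$. This makes $\Pi$ an admissible Banach representation of $G$. By \eqref{transpose}, the inclusion $N\subseteq V'$ is the transpose of a continuous map $V\to\Pi$. This map is $G$-equivariant, and it is injective because $N$ separates points.
\end{proof}

\begin{lem}\label{induction}
Let $P\subseteq G$ be a parabolic subgroup with Levi quotient $M$, let $W$ be a finite-dimensional locally analytic representation of $P$, and let $\sigma$ be a locally analytic representation of $M$. If $\sigma$ is embeddable (resp.\ strongly admissible), then so is $\Ind_P^G(W\otimes\sigma)^{\an}$.
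\end{lem}

\begin{proof}
Let $\sigma\to\Pi$ be a continuous equivariant injection into an admissible Banach representation of $M$. It induces a continuous injection of $\Ind_P^G(W\otimes\sigma)^{\an}$ into the Banach representation $\Ind_P^G(W\otimes\Pi)^0$, which we must show to be admissible.

A compact open subgroup $Q$ of $P$ has open image in $M$, so $\Pi$ has a closed $Q$-embedding into some $C^0(Q,E)^r$. Since $W\otimes C^0(Q,E)\cong C^0(Q,E)^{\dim W}$, the same holds for $W\otimes\Pi$. Let $H\subseteq G$ be compact open. As $H\backslash G/P$ is finite, the restriction of $\Ind_P^G(W\otimes\Pi)^0$ to $H$ is a finite sum of representations induced from conjugates of such groups $Q$. Each of them has a closed embedding into a finite power of $C^0(H,E)$.

The same argument with $C^{\an}$ in place of $C^0$ treats strong admissibility; compare \cite[Proposition 2.1.2]{EmJ}.
\end{proof}

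\begin{lem}\label{center}
Let $V$ be a locally analytic representation of $G$. Suppose that the operators $z\in Z$ span a finite-dimensional algebra $A\subseteq\End_G(V)$, and that $V$ is embeddable as a representation of $\widetilde G$. Then $V$ is embeddable.
\end{lem}

\begin{proof}
Let $j:V\to\Pi$ be an embedding for $\widetilde G$. Evaluation at suitable vectors embeds $A$ into some $V^n$, so the map $Z\to A$ is continuous. Let $Z\times\widetilde G$ act on $\Pi_1:=\Hom_E(A,\Pi)$ by $((z,g)\phi)(a)=g\,\phi(az)$. This Banach representation is admissible, since it is already admissible for $\widetilde G$. The map
\[j_1:V\to\Pi_1,\qquad j_1(v)(a)=j(av),\]
is continuous, injective and $Z\times\widetilde G$-equivariant. Its image lies in the closed subspace $\Pi_2$ fixed by the kernel of $Z\times\widetilde G\to G$. The space $\Pi_2$ is an admissible Banach representation of the image $G_1$ of that map, which is open and of finite index in $G$. Finally, $v\mapsto(g\mapsto j_1(g^{-1}v))$ embeds $V$ into $\Ind_{G_1}^G\Pi_2$.
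\end{proof}

\subsection{Smooth representations of finite length}\label{smooth}

We use the following result \cite[Proposition 4.4.2]{HKV}. It rests on the cocompact lattices of Borel and Harder \cite{BH} and on limit multiplicities.

\begin{pro}\label{lattice}
If $G$ is semisimple and $\tau$ is an irreducible square-integrable complex representation of $G$, then there is a discrete cocompact subgroup $\Gamma\subseteq G$ with $\Hom_G(\tau,C^\infty(\Gamma\backslash G,\bC))\neq0$.
\end{pro}

\begin{pro}\label{finlength}
Every smooth representation $\pi$ of $G$ of finite length is embeddable.
\end{pro}

\begin{proof}
\textbf{Step 1.} Suppose that $G$ is semisimple and $\pi$ is cuspidal. Then $\pi$ is semisimple, so we may assume it irreducible. Choose a field embedding $E\to\bC$. The representation $\pi\otimes_E\bC$ has an irreducible cuspidal quotient, which is square-integrable. Choose $\Gamma$ for this quotient as in Proposition \ref{lattice}. Since $\Gamma\backslash G$ is compact and $\pi$ is finitely generated,
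\[\Hom_G(\pi,C^\infty(\Gamma\backslash G,E))\otimes_E\bC=\Hom_G(\pi\otimes_E\bC,C^\infty(\Gamma\backslash G,\bC))\neq0 .\]
Hence $\pi$ injects into $C^0(\Gamma\backslash G,E)$. This Banach representation is admissible, because $\Gamma\backslash G/H$ is finite for every compact open subgroup $H$.

\textbf{Step 2.} Suppose that $G$ is reductive and $\pi$ is cuspidal. The group $Z$ acts through the finite-dimensional algebra $\End_G(\pi)$, and an open subgroup of $Z$ acts trivially. So $\pi$ is finitely generated and admissible for $\widetilde G$. It is therefore a cuspidal representation of $\widetilde G$ of finite length. Step 1 and Lemma \ref{center} show that $\pi$ is embeddable.

\textbf{Step 3.} In general, let $P=MU$ run over the standard parabolic subgroups, and let $\sigma_P$ be the cuspidal part of the Jacquet module $\pi_U$. It has finite length. Frobenius reciprocity gives a map
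\[\pi\longrightarrow\bigoplus_P\Ind_P^G(\sigma_P)^\infty .\]
Let $\kappa$ be its kernel. By exactness, the cuspidal part of $\kappa_U$ injects into $\sigma_P$, and by the definition of $\kappa$ it maps to zero. So it vanishes for every $P$. If $\kappa\neq0$ and $P$ is minimal with $\kappa_U\neq0$, then $\kappa_U$ is cuspidal, a contradiction. Thus $\kappa=0$. We conclude by Step 2, applied to each $M$, and Lemma \ref{induction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Proposition \ref{finlength} for the Levi quotient, $\pi$ is very strongly admissible, and hence also strongly admissible. By Lemma \ref{induction}, $\Ind_P^G(W\otimes\pi)^{\an}$ is embeddable and strongly admissible. Both properties pass to closed subrepresentations.
\end{proof}

\subsection{Counterexamples}\label{counter}

Let $\gamma$ be translation by $1$ on $C^\infty(\Zp,E)$, and let $\sigma_n$ be the kernel of $\Phi_{p^n}(\gamma)$, where $\Phi_{p^n}$ is the cyclotomic polynomial. Then $C^\infty(\Zp,E)=\bigoplus_{n\geq0}\sigma_n$, and $\sigma_n\cong E[\gamma]/\Phi_{p^n}(\gamma)$. Fix a continuous surjective homomorphism $\Zp^\times\to\Zp$, and let $\Zp^\times$ act through it by translation. Given a sequence $a=(a_n)$ in $E^\times$, let $p\in\Qp^\times$ act on $\sigma_n$ by $a_n$. This defines a smooth strongly admissible representation $\sigma(a)$ of $\Qp^\times$. Its pullback along a nontrivial rational character is again strongly admissible, since such a character is an open map.

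\begin{proof}[Proof of Theorem \ref{thmA}]
If $G$ is compact, a strongly admissible representation embeds into some $C^{\an}(G,E)^r$, and hence into $C^0(G,E)^r$. It remains to prove (1) and (2).

(1) Since $G$ is not compact, a maximal split torus $S$ is nontrivial. Let $M$ be its centralizer, and let $MU$ and $\overline P=M\overline U$ be opposite minimal parabolic subgroups; $U$ may be trivial. Fix a compact open subgroup $U_0\subseteq U$. Choose a nontrivial cocharacter $\xi$ of $S$ such that $z:=\xi(p)$ satisfies $zU_0z^{-1}\subseteq U_0$. Choose a rational character $\nu$ of $M$ with $d:=\langle\nu,\xi\rangle>0$. Take $a_n=p^{-n}$ and put
\[V:=\Ind_{\overline P}^G(\sigma(a)\circ\nu)^\infty .\]
This is a closed subrepresentation of the locally analytic induction, so it is strongly admissible by Lemma \ref{induction}.

For $v\in\sigma_n$, let $f_v\in V$ be the function supported on $U_0\overline P$ and equal to $v$ on $U_0$. Then $zf_v$ is supported on $zU_0z^{-1}\overline P$ and equals $p^{-nd}v$ on $zU_0z^{-1}$. Therefore the element $\theta:=\sum_{u\in U_0/zU_0z^{-1}}uz$ of $E[G]$ satisfies $\theta f_v=p^{-nd}f_v$. So $\theta$ has unbounded eigenvalues on $V$. It acts by a bounded operator on every Banach representation, which proves (1).

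(2) Now we can choose $\xi$ central, and $\nu$ a character of $G$ with $d=\langle\nu,\xi\rangle>0$. Again put $z=\xi(p)$. Let $(b_n)$ be a sequence of non-negative integers that takes every such value infinitely often. Put $a_n=(1+p)^{b_n}$ and $V:=\sigma(a)\circ\nu$. The maximum of the supremum norms of the components in the $\sigma_n$ is an invariant norm on $V$.

Suppose that $V'$ has a model $N$. The algebra $\Lambda(H)$ acts on $V'$ through the commutative ring $\Lambda(\Zp)$, and $z$ commutes with it. By the Cayley--Hamilton theorem there is a monic polynomial $Q\in\Lambda(\Zp)[X]$ with $Q(z)N=0$. Being dense, $N$ surjects onto the finite-dimensional space $\sigma_n'$, on which $z$ acts by $a_n^{-d}$. Hence $\Phi_{p^n}(\gamma)$ divides $Q(a_n^{-d})$ in $\Lambda(\Zp)$. For each $b\geq0$, the element $Q((1+p)^{-bd})$ is thus divisible by infinitely many $\Phi_{p^n}(\gamma)$, so it is zero by Weierstrass preparation. The monic polynomial $Q$ then has infinitely many roots in the domain $\Lambda(\Zp)$, which is impossible. By Lemma \ref{model}, $V$ is not embeddable.
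\end{proof}

\section{Groups of semisimple rank one}

In Sections \ref{tree} and \ref{finiteness} we assume that $G$ is semisimple, simply connected and of rank one. We first construct modules that are free over both vertex stabilizers, and then prove the finiteness of the obstruction space. Theorem \ref{thmC} is deduced in Section \ref{mainsec}.

\subsection{The tree and free modules}\label{tree}

We recall some Bruhat--Tits theory \cite{Ti,Tr}. The group $G$ acts on its tree without inversion, with an edge $e=\{v_0,v_1\}$ as fundamental domain. The stabilizers $K_0$, $K_1$, $I$ of $v_0$, $v_1$, $e$ are compact and open, and $G=K_0*_IK_1$. By the Iwahori--Bruhat decomposition, $I$ acts transitively on the edges at a given distance from $e$ on a given side of $e$. The space $X$ of ends is identified with $G/P$, for $P$ any proper parabolic subgroup.

Removing $e$ leaves two half-trees. Let $X_i$ be the set of ends of the one containing $v_i$. Then $X=X_0\sqcup X_1$, and
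\begin{equation}\label{partition}
X_0=\bigsqcup_{k\in K_0/I,\ k\notin I}kX_1,\qquad X_1=\bigsqcup_{k\in K_1/I,\ k\notin I}kX_0 .
\end{equation}

\begin{dfn}
A \emph{free $G$-module} is the dual $F$ of an admissible Banach representation of $G$ such that $F$ is free over both $\Lambda(K_0)$ and $\Lambda(K_1)$.
\end{dfn}

Such an $F$ is also free of finite rank over $\Lambda(I)$. Below, $\Hom_H(F,-)$ denotes $\Lambda(H)$-linear maps.

\begin{lem}\label{free}
Let $N$ be a model. There are a free $G$-module $F$ and a surjection $\alpha:F\to N$ that is linear over both $\Lambda(K_0)$ and $\Lambda(K_1)$.
\end{lem}

\begin{proof}
For $n$ large, choose surjections $\alpha_i:F_i\to N$ from free $\Lambda(K_i)$-modules $F_i$ of rank $n[K_{1-i}:I]$. Then $F_0$ and $F_1$ are free of the same rank over $\Lambda(I)$.

Choose a $\Lambda(I)$-linear map $\beta:F_1\to F_0$ with $\alpha_0\beta=\alpha_1$. The automorphism $(x,y)\mapsto(x+\beta y,y)$ of $F_0\oplus F_1$ transforms the map $(\alpha_0,0)$ into $(\alpha_0,\alpha_1)$. By symmetry, another automorphism transforms $(0,\alpha_1)$ into $(\alpha_0,\alpha_1)$. Using $F_0\cong F_1$ on the summands that map to zero, we obtain a $\Lambda(I)$-linear isomorphism
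\[F_0\oplus F_0\cong F_1\oplus F_1\]
that matches $(\alpha_0,0)$ with $(0,\alpha_1)$. Call this module $F$ and this map $\alpha$.

The Banach space dual to $F$ carries admissible actions of $K_0$ and $K_1$ that agree on $I$. They extend to an action of $G=K_0*_IK_1$, which is continuous and admissible because $I$ is open.
\end{proof}

\subsection{Finiteness of the obstruction space}\label{finiteness}

Let $F$ be a free $G$-module and $V$ a locally analytic representation of $G$. Consider the map
\begin{equation}\label{diff}
\Hom_{K_0}(F,V')\oplus\Hom_{K_1}(F,V')\longrightarrow\Hom_I(F,V'),\qquad(a,b)\mapsto a+b,
\end{equation}
and let $\mathcal H(F,V)$ be its cokernel. Each of the three spaces is a finite power of $V'$, and \eqref{diff} is a continuous map of Fr\'echet spaces.

\begin{pro}\label{finite}
If $V$ is basic, then $\mathcal H(F,V)$ is finite-dimensional and the image of \eqref{diff} is closed.
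\end{pro}

The proof uses the following lemma, which is proved in the Appendix.

\begin{lem}\label{fredholm}
Let $A$ be a nuclear Fr\'echet space over $E$, let $R$ be a continuous endomorphism of $A$, and let $q_0$ be a continuous seminorm. Suppose that for every continuous seminorm $q$ and all sufficiently large $m$ there is a constant $C$ with $q\circ R^m\leq Cq_0$. Then $1-R$ has finite-dimensional cokernel.
\end{lem}

\begin{proof}[Proof of Proposition \ref{finite}]
By the open mapping theorem, the second assertion follows from the first.

\textbf{Type (i).} Let $V=W\otimes\pi$ and $F=\Omega'$. Let $\tau$ be the space of smooth vectors in the admissible Banach representation $W'\otimes\Omega$. It is an admissible smooth representation. By \eqref{transpose}, we have $\Hom_H(F,V')=\Hom_H(\pi,\tau)$ for $H\in\{K_0,K_1,I\}$. Tensoring the chain complex of the tree with $\pi$ gives a projective resolution
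\[0\to\cInd_I^G\pi\to\cInd_{K_0}^G\pi\oplus\cInd_{K_1}^G\pi\to\pi\to0\]
in the category of smooth representations. So $\mathcal H(F,V)$ is the group $\Ext^1_G(\pi,\tau)$ of that category. Write $\pi$ as a quotient of a finitely generated projective object. The kernel $\kappa$ is finitely generated, so $\Hom_G(\kappa,\tau)$ is finite-dimensional. Its quotient $\Ext^1_G(\pi,\tau)$ is then finite-dimensional too.

\textbf{Type (ii).} For a compact open set $Y\subseteq X$, let $V(Y)$ be the space of elements of $V$ supported on $Y$. By hypothesis it is a direct summand of $V$. So $D(Y):=V(Y)'$ is a direct summand of $V'$, and $gD(Y)=D(gY)$. Put
\[A_i:=\Hom_I(F,D(X_i)),\qquad A:=A_0\oplus A_1=\Hom_I(F,V').\]

\emph{Step 1: a transfer operator.} Let $a\in A_1$. The sum $\sum_{k\in K_0/I}kak^{-1}$ lies in $\Hom_{K_0}(F,V')$. By \eqref{partition}, it equals $a+Ta$, where
\[Ta:=\sum_{k\in K_0/I,\ k\notin I}kak^{-1}\in A_0 .\]
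Define $T:A_0\to A_1$ in the same way, using $K_1$. Then $T$ is a continuous endomorphism of $A$, and the image of \eqref{diff} contains $(1+T)A$. Since $1+T$ divides $1-T^\ell$ for even $\ell$, it suffices to show that $1-T^\ell$ has finite-dimensional cokernel for some even $\ell>0$.

Choose an apartment through $e$, with ends $x_0\in X_0$ and $x_1\in X_1$. Choose a cocharacter $\xi$ of the corresponding split torus such that $t:=\xi(p)$ translates the apartment towards $x_1$. The translation length $\ell$ is even. For $a\in A_1$ and even $n>0$, expanding the definition gives $T^na=\sum gag^{-1}$. Here $gI$ runs over the cosets for which the edge $ge$ is at distance $n$ from $e$, on the side of $v_1$. Since $I$ is transitive on these edges,
\begin{equation}\label{power}
T^{m\ell}a=\sum_{h\in I/(I\cap t^mIt^{-m})}ht^m\,a\,t^{-m}h^{-1}\qquad(a\in A_1,\ m\geq1).
\end{equation}

\emph{Step 2: contraction.} For a bounded $I$-stable set $B\subseteq V(X_1)$, put $q_B(\mu):=\sup_{f\in B}|\mu(f)|$. These seminorms define the topology of $D(X_1)$. They are $I$-invariant, and by \eqref{action} every element of $\Lambda(I)$ is bounded for each of them. We claim that there is one such set $B_0$ with the following property: for every $B$ and all large $m$, there is a constant $C$ such that
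\begin{equation}\label{contract}
q_B(t^m\mu)\leq C\,q_{B_0}(\mu)\qquad(\mu\in D(X_1)).
\end{equation}

After conjugation we may assume that $P$ is the stabilizer of $x_1$. Let $\fu$ be the Lie algebra of the unipotent radical of the stabilizer of $x_0$. The map $y\mapsto\exp(y)x_1$ identifies $\fu$ with $X\setminus\{x_0\}$, and it identifies $X_1$ with a compact open set $Y\subseteq\fu$ containing $0$. The element $t$ acts by $\Ad(t)$, and $\Ad(t^m)\to0$ on $\fu$ because $x_1$ is attracting. The space $V(X_1)$ is a closed subspace of $C^{\an}(Y,W)$, and
\[(t^{-m}f)(y)=t^{-m}\cdot f(\Ad(t^m)y)\qquad(y\in Y).\]

Fix a norm on $W$ and a lattice $\fu_0\subseteq\fu$ containing $Y$. Consider the elements of $V(X_1)$ that are restrictions of power series on $\fu_0$ of Gauss norm at most $1$. They form a bounded set; let $B_0$ be the union of its $I$-translates. If $B$ is bounded, there is a lattice $\fu_1\subseteq Y$ on which all elements of $B$ are given by power series of uniformly bounded Gauss norm. For large $m$ we have $\Ad(t^m)\fu_0\subseteq\fu_1$. The functions $(t^{-m}f)|_{X_1}$, for $f\in B$, then lie in a fixed scalar multiple of $B_0$. Since $(t^m\mu)(f)=\mu((t^{-m}f)|_{X_1})$, this proves \eqref{contract}.

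\emph{Step 3: conclusion.} Fix a $\Lambda(I)$-basis $\phi_1,\dots,\phi_r$ of $F$. For $a\in A_1$, put $q_B(a):=\max_jq_B(a(\phi_j))$. These seminorms define the topology of $A_1$. For each $\phi\in F$, expansion in the basis gives a constant $C_\phi$ with $q_{B_0}(a(\phi))\leq C_\phi\,q_{B_0}(a)$ for all $a$. By \eqref{power} and \eqref{contract}, for large $m$,
\[q_B(T^{m\ell}a)\leq\max_{h,j}\,q_B\big(t^ma(t^{-m}h^{-1}\phi_j)\big)\leq C\max_{h,j}\,q_{B_0}\big(a(t^{-m}h^{-1}\phi_j)\big)\leq C'q_{B_0}(a),\]
where the maxima are over finite sets. The same argument applies to $A_0$, with $t^{-1}$ in place of $t$. So Lemma \ref{fredholm} applies to $R=T^\ell$ on $A$, which completes the proof.
\end{proof}

\subsection{Extensions and the main theorem}\label{mainsec}

\begin{thm}\label{extension}
Let $G$ be semisimple, simply connected and of rank one. Let $V$ be a locally analytic representation of $G$, and let $V_1\subseteq V$ be a closed subrepresentation. If $V_1$ is embeddable and $V_2:=V/V_1$ is basic, then $V$ is embeddable.
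\end{thm}

\begin{proof}
By the Hahn--Banach theorem, the sequence $0\to V_2'\to V'\to V_1'\to0$ is exact. The representation $V_2$ is embeddable by Theorem \ref{thmB}. By Lemma \ref{model} we can therefore choose models $N_1\subseteq V_1'$ and $N_2\subseteq V_2'$. Choose $\alpha:F\to N_1$ as in Lemma \ref{free}. Since $F$ is free over $\Lambda(K_i)$, the map $\alpha$ lifts to some $s_i\in\Hom_{K_i}(F,V')$ for $i=0,1$. Then $s_0-s_1\in\Hom_I(F,V_2')$.

As $F$ is free of finite rank over $\Lambda(I)$, the subspace $\Hom_I(F,N_2)$ is dense in $\Hom_I(F,V_2')$. By Proposition \ref{finite}, the quotient $\mathcal H(F,V_2)$ is Hausdorff and finite-dimensional. Hence $\Hom_I(F,N_2)$ surjects onto it, and we can write
\[s_0-s_1=a+b+c,\qquad a\in\Hom_{K_0}(F,V_2'),\quad b\in\Hom_{K_1}(F,V_2'),\quad c\in\Hom_I(F,N_2).\]
Replace $s_0$ by $s_0-a$ and $s_1$ by $s_1+b$. These are still lifts of $\alpha$, and their difference now takes values in $N_2$. Consequently
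\[N:=s_0(F)+N_2=s_1(F)+N_2 .\]
The first description shows that $N$ is stable under $K_0$, and the second that it is stable under $K_1$. So $N$ is $G$-stable. It is finitely generated over $\Lambda(I)$.

Finally, let $v\in V$ be killed by $N$. Since $v$ is killed by $N_2$, it lies in $V_1$. It is then killed by $N_1$, the image of $N$ in $V_1'$, so $v=0$. Thus $N$ is a model of $V'$, and Lemma \ref{model} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The groups $G$ and $\widetilde G$ have the same flag variety. A smooth representation of $G$ of finite length has finite length over $\widetilde G$, by the argument in Step 2 of the proof of Proposition \ref{finlength}. So basic representations of $G$ restrict to basic representations of $\widetilde G$. By Theorem \ref{extension} and induction on the length of the filtration, $V$ is embeddable as a representation of $\widetilde G$.

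On a basic representation, $Z$ acts through $\End_E(W)\otimes\End_G(\pi)$ in type (i), and through $\End_E(W)$ in type (ii). Hence each $z\in Z$ is annihilated on $V$ by a nonzero polynomial. The abelian group $Z$ has a dense finitely generated subgroup, and this subgroup therefore spans a finite-dimensional algebra $A\subseteq\End_G(V)$. Being finite-dimensional, $A$ is closed for pointwise convergence, so it contains the image of $Z$. Lemma \ref{center} now shows that $V$ is embeddable. As $V$ is admissible, it is very strongly admissible.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{fredholm}}

For a continuous seminorm $q$, let $A_q$ be the Hausdorff completion of $A$ for $q$, so that $A=\varprojlim_qA_q$. By nuclearity there is $q_1\geq q_0$ such that $A_{q_1}\to A_{q_0}$ is compact. Since $1-R$ divides $1-R^m$, we may replace $R$ by a power and assume that $q_1\circ R\leq Cq_0$. Then $R$ induces an endomorphism $\overline R$ of $A_{q_0}$ that factors through $A_{q_1}$, and is therefore compact. By Riesz theory \cite{Se}, $1-\overline R$ has finite-dimensional cokernel. It is thus enough to prove that the natural map
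\[A/(1-R)A\longrightarrow A_{q_0}/(1-\overline R)A_{q_0}\]
is injective.

Let $a\in A$ have image $\overline a=(1-\overline R)b$, with $b\in A_{q_0}$. For each $q$ and all large $m$, the operator $R^m$ induces a continuous map $R_{q,m}:A_{q_0}\to A_q$, and $R_{q,m+1}=R_{q,m}\overline R$. Put
\[x_q:=a+Ra+\dots+R^{m-1}a+R_{q,m}b\in A_q .\]
Replacing $m$ by $m+1$ changes this element by $R_{q,m}(\overline a+\overline Rb-b)=0$. So $x_q$ does not depend on $m$. The elements $x_q$ are compatible, and they define an element $x\in A$.

Given $q$, choose $q'$ with $q\circ R\leq q'$. The image of $Rx$ in $A_q$ is computed from $x_{q'}$, and for large $m$ it equals
\[Ra+\dots+R^ma+R_{q,m+1}b=x_q-a .\]
Hence $a=(1-R)x$, as required. \qed

\end{document}
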